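\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\ikry}{$^{83m}$Kr}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
\Large\bf First-order test of potential homogeneity in the KATRIN gaseous tritium source
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The front-to-rear asymmetry $\Delta_{10}$ of the KATRIN source potential is at present bounded through the broadening of \ikry\ lines. This bound, about 22~meV, does not decrease with the amount of krypton. We show that the unscattered line alone determines $\Delta_{10}$, without any knowledge of the energy-loss function. Within the standard response model, four retarding voltages give the $\Delta_{10}$ of krypton electrons with a bias below 0.8~meV, for any potential of the observed spread that stays within 0.1~V of its mean. The statistical error is $29\ {\rm meV}/\sqrt{AT}$ for an exposure $AT$ in MBq\,h.
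\end{abstract}

\section{Introduction}

A variation of the electrostatic potential along the windowless gaseous tritium source (WGTS) of KATRIN biases the neutrino mass. Ry\v sav\'y \cite{Rys} estimated how much \ikry\ is needed to see it. For three model shapes he found a sensitivity of 35--40~mV with 20~kBq in 45~min. His test compares spectra taken with and without tritium, so it also responds to a harmless constant potential.

Later work leaves the constant free and uses the line broadening \cite{Bel,KAT}. Machatschek \cite{Mac} showed that the mass bias is dominated by another quantity, the difference $\Delta_{10}$ between the mean starting energies of once-scattered and unscattered electrons. It enters $m_\nu^2$ linearly, with a coefficient of order 1~eV. He also proved the sharp inequality $|\Delta_{10}|\le\kappa\sigma_0$, where $\sigma_0$ is the standard deviation of the potential energy. The published measurement \cite{KAT} relies on this inequality. With $\kappa\approx0.69$ and the observed broadening of about 32~meV \cite{Mac,KAT}, it gives 22~meV however long one measures. A direct determination from the scattered line, with an anticipated error of 7~meV \cite{Mac}, needs the energy-loss function at 32~keV and the parameters of the overlapping N$_1$ and shake lines. For this reason it was postponed in \cite{KAT}.

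In this work we obtain $\Delta_{10}$ from the unscattered electrons. Those emitted at large angles are absorbed more strongly, so they come on average from nearer the exit, and the spectrometer sorts electrons by angle. The angular dependence of the potential distribution is written down in Eq.~(12) of \cite{Mac} and then averaged out. To our knowledge it has not been used as a measurement.

\section{General}

We use the standard response model \cite{Kle,Mac} for one detector pixel. A point of the WGTS is labelled by the fraction $t\in[0,1]$ of the tritium column lying between it and the exit. Let $\rho(t)$ be the normalized krypton distribution and $V(t)$ the energy which an electron gains from the potential. The function $V$ is bounded and otherwise arbitrary.

The cosine $c$ of the emission angle is uniformly distributed. It is accepted for $c\ge c_0=\sqrt{1-\beta}$, where $\beta=B_s/B_{max}$ is the ratio of the source field to the maximum field. The number of inelastic scatterings is Poissonian with mean $\tau t/c$, where $\tau$ is the column density times the cross section. Put
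\begin{equation}
n_i(t)=\int_{c_0}^1\frac{(\tau t/c)^i}{i!}\,e^{-\tau t/c}\dd c,
\qquad P_i=\int_0^1\rho\,n_i\dd t .
\end{equation}
The accepted unscattered electrons have the joint density $\rho(t)e^{-\tau t/c}/P_0$, and $\av{\cdot}$ denotes the average over them. With $v=V-\av V$ we have $\sigma_0^2=\av{v^2}$ and
\begin{equation}\label{e:delta}
\Delta_{10}=\frac1{P_1}\int_0^1\rho\,n_1v\dd t=\av{vh},
\qquad h(t)=\frac{P_0\,n_1(t)}{P_1\,n_0(t)}-1 .
\end{equation}
The Schwarz inequality gives the bound of \cite{Mac}, with $\kappa^2=\av{h^2}$.

An electron is transmitted if the retarding energy $u$ is lower than
\begin{equation}\label{e:X}
X=\mu+\xi+\zeta+v(t)-Wy,\qquad y=(1-c^2)/\beta\in[0,1].
\end{equation}
Here $\mu$ is an unknown constant and $W$ is the transmission width, proportional to the field $B_A$ in the analyzing plane. The variable $\xi$ describes the known line shape, including thermal motion. The variable $\zeta$ has zero mean and describes any unknown extra broadening, such as voltage ripple. They are independent of each other and of $(t,c)$. The observed broadening is $\sigma^2=\sigma_0^2+\av{\zeta^2}$, and the normalized integral spectrum is $S(u)={\rm Prob}(X>u)$.

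Two exact statements show what the unscattered electrons carry.

\begin{description}
\item[Sum rule.] Let
\[
Z(c)=\int_0^1\rho\,e^{-\tau t/c}\dd t,\qquad
m(c)=\frac1{Z(c)}\int_0^1\rho\,v\,e^{-\tau t/c}\dd t ,
\]
so that $m(c)$ is the mean of $v$ for unscattered electrons of a given direction. Then, for every $V$ and $\rho$,
\begin{equation}\label{e:sum}
P_1\Delta_{10}=Z(1)\,m(1)-c_0Z(c_0)\,m(c_0).
\end{equation}
Indeed, the derivative of $c\,e^{-\tau t/c}$ with respect to $c$ is $(1+\tau t/c)e^{-\tau t/c}$. Hence $n_0+n_1=e^{-\tau t}-c_0e^{-\tau t/c_0}$. Multiplying by $\rho v$, integrating, and using $\int\rho\,n_0v\dd t=0$ gives (\ref{e:sum}). Thus the shift of the scattered line is fixed by the shifts of the two edges of the unscattered line.

\item[Uniqueness.] Let $\tau>0$ be given. The unscattered spectra for all $W$ in an interval, taken on a common energy scale, determine $\rho$. They also determine $V$ up to a constant, almost everywhere on the set $\rho>0$. This holds even if the line shape is unknown.

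To prove it, write $s=1/c=(1-\beta y)^{-1/2}$ and let $\varphi$ be the characteristic function of $\mu+\xi+\zeta$. Since $|{\rm d}c|=\frac12\beta s\dd y$,
\[
\av{e^{i\omega X}}=\int_0^1 e^{-i\omega Wy}\,\frac{\beta s}{2}
\left[\int_0^1 g_\omega(t)\,e^{-\tau ts}\dd t\right]\dd y,
\qquad g_\omega=\frac{\varphi(\omega)}{P_0}\,\rho\,e^{i\omega v}.
\]
For fixed $\omega\neq0$ this is an entire function of $W$, so it is known for all $W$. Fourier inversion gives the square bracket for $1\le s\le1/c_0$. The bracket is the Laplace transform of $g_\omega$ and is entire in $s$, so it fixes $g_\omega$ almost everywhere.

Now let two sources, one marked by a tilde, give the same spectra. Choose $\omega\ne0$ so small that $\varphi(\omega)\tilde\varphi(\omega)\neq0$ and $|\omega|\sup|v-\tilde v|<\pi$. The moduli in $g_\omega=\tilde g_\omega$ show that $\rho$ and $\tilde\rho$ are proportional, hence equal. The phases then show that $v-\tilde v$ is constant.
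\end{description}

The full inversion is ill-conditioned. The single number $\Delta_{10}$, however, can be obtained stably and with one value of $W$.

\section{Method}

We measure the rate at four retarding energies $u_0<u_1<u_2<u_3$. The first lies on the plateau below the line, where $S_0=1$. The last lies above the line, where $S_3=0$. These two fix the line rate $R$ and the constant background $b$. The other two lie on the slope and supply $S_j=S(u_j)$, $j=1,2$. No scattered electron reaches any of these points.

Define the calculable functions
\[
G(w|t)={\rm Prob}(\xi-Wy>w\,|\,t),\qquad p(w|t)=-\partial_wG(w|t),
\]
and let $G(w)$ and $p(w)$ be their averages over $t$. Thermal broadening makes them smooth and makes $G$ strictly decreasing. The function $G$ is the spectrum of a homogeneous source. The test quantity is
\begin{equation}\label{e:D}
D=u_2-u_1-G^{-1}(S_2)+G^{-1}(S_1).
\end{equation}
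It measures how much the slope is stretched. Put $w_j=u_j-\mu$ and define the displacement $\delta_j$ by $G(w_j-\delta_j)=S_j$. Then $D=\delta_2-\delta_1$, and $\mu$ is not needed to evaluate it.

\begin{description}
\item[Bias.] Let $\eta=v+\zeta$ satisfy $|\eta|\le\eta_m$. Put
\[
L_j(t)=\frac{p(w_j|t)}{p(w_j)},\qquad d=L_2-L_1,\qquad
q_j(a,t)=\frac{p'(w_j-a|t)}{p(w_j)} .
\]
Let $M$ be the maximum of $|q_1|$ and $|q_2|$, and $Q$ that of $|q_2-q_1|$, over $|a|\le\eta_m$ and $0\le t\le1$. We claim that, for any $k>0$,
\begin{equation}\label{e:bias}
\left|\frac Dk-\Delta_{10}\right|\le\kappa'\sigma_0+
\frac{Q\sigma^2+M(\delta_1^2+\delta_2^2)}{2k},
\qquad \kappa'^{\,2}=\av{(h-d/k)^2},
\end{equation}
and that, if $M\eta_m<2$,
\begin{equation}\label{e:dj}
|\delta_j|\le\frac{\ell_j\sigma_0+M\sigma^2/2}{1-M\eta_m/2},
\qquad \ell_j^2=\av{(L_j-1)^2}.
\end{equation}

By (\ref{e:X}), the definition of $\delta_j$ reads
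\[
\av{G(w_j-\delta_j|t)}=\av{G(w_j-\eta|t)} .
\]
Monotonicity of $G$ gives $|\delta_j|\le\eta_m$. Expand both sides about $w_j$ by Taylor's formula with integral remainder, and divide by $p(w_j)$. Since $\av{L_j}=1$ and $\av{\zeta L_j}=0$, we get
\begin{equation}\label{e:tay}
\delta_j=\av{vL_j}+\int_0^1(1-\lambda)
\left\langle\delta_j^2\,q_j(\lambda\delta_j,t)-\eta^2q_j(\lambda\eta,t)\right\rangle\dd\lambda .
\end{equation}
(The leading term is the known rule that a quantile moves by the conditional mean of the perturbation \cite{Gou}.) We have $\av{\eta^2}=\sigma^2$, $\delta_j^2\le\eta_m|\delta_j|$, and $|\av{vL_j}|=|\av{v(L_j-1)}|\le\ell_j\sigma_0$. These give (\ref{e:dj}).

Subtract the two equations (\ref{e:tay}). In the $\eta^2$ terms, $q_1$ and $q_2$ have the same arguments, so
\[
|D-\av{vd}|\le\tfrac12Q\sigma^2+\tfrac12M(\delta_1^2+\delta_2^2).
\]
Finally, (\ref{e:delta}) gives $|\av{vd}/k-\Delta_{10}|=|\av{v(h-d/k)}|\le\kappa'\sigma_0$. This proves (\ref{e:bias}).

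\item[Statistical error.] The rates are $R_j=RS_j+b$. Differentiating (\ref{e:D}) and neglecting $\delta_j$ in the argument of $p$ gives ${\rm d}D=\sum\alpha_j\,{\rm d}R_j/R$, where
\begin{gather*}
\alpha_1=-1/p(w_1),\qquad \alpha_2=1/p(w_2),\\
\alpha_0=-\alpha_1S_1-\alpha_2S_2,\qquad \alpha_3=-\alpha_0-\alpha_1-\alpha_2 .
\end{gather*}
For large Poisson counts collected in times $T_j$, the variance of $D$ is $\sum\alpha_j^2(S_j+b/R)/(RT_j)$. By the Schwarz inequality, at fixed total time $T$ it is smallest for $T_j\propto|\alpha_j|\sqrt{S_j+b/R}$. The error of $\Delta_{10}$ is then
\begin{equation}\label{e:stat}
s_\Delta=\frac1{k\sqrt{RT}}\sum_{j=0}^3|\alpha_j|\sqrt{S_j+b/R}.
\end{equation}

\item[Calibration.] The width $W$ can be measured with krypton lines \cite{SAP}. We take it from a run without tritium. For $\tau=0$ the angle is independent of $t$, so $d\equiv0$ whatever the potential is. Any inhomogeneity then only adds to the line shape, which can be read from the edges of that spectrum. The empty tube therefore need not be homogeneous.
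\end{description}

\section{Numerics}

We take the KATRIN values $\beta=0.6$, $B_{max}=4.2$~T, a temperature of 80~K, and a column density of $3.75\times10^{17}\ {\rm cm}^{-2}$ \cite{KAT}. The cross-section formula of \cite{Ana} gives $2.31\times10^{-18}\ {\rm cm}^2$ at 32.1~keV, so $\tau=0.87$. As in \cite{Rys}, the krypton follows the tritium density, which means $\rho\equiv1$.

We use the N$_{2,3}$ doublet, whose natural width is negligible \cite{KAT}. Its components are 0.67~eV apart, have weights 0.4 and 0.6, and together carry 0.757\% of the decays \cite{Ven}. Their thermal width is $\sigma_D=55$~meV. We choose $W=2.5$~eV ($B_A=3.2$~G) and $\eta_m=0.1$~eV. The four points are placed at
\[
-3.00,\qquad -1.50,\qquad -0.33,\qquad +1.17\ {\rm eV}
\]
from the observed N$_2$ energy. The N$_2$ and N$_3$ lines are then cut at $y=0.600$ and $0.868$ by $u_1$, and at $y=0.132$ and $0.400$ by $u_2$.

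The density of $y$ at given $t$, and its derivative, are
\begin{equation}\label{e:f}
f(y|t)=\frac{\beta s\,e^{-\tau ts}}{2n_0(t)},\qquad
\partial_yf=\frac{\beta s^2}{2}\,(1-\tau ts)\,f .
\end{equation}
Apart from thermal smoothing, $Wp(w_j|t)$ is the weighted sum of $f$ at the two values of $y$ belonging to $u_j$. The resulting functions are listed in Table~\ref{t:fun}. Three-point Gauss quadrature in $c$ and Boole's rule in $t$ suffice for the integrals. No simulation is involved.

\begin{table}[h]
\caption{Functions entering (\ref{e:bias}), for $k=0.0949$ and without thermal smoothing.}\label{t:fun}
\begin{center}
\begin{tabular}{|c|rrrrr|}\hline
$t$ & 0 & 0.25 & 0.5 & 0.75 & 1\\ \hline
$n_0/(1-c_0)$ & 1 & 0.7630 & 0.5829 & 0.4459 & 0.3415\\
$h$ & $-1$ & $-0.3893$ & 0.2156 & 0.8149 & 1.4088\\
$L_1$ & 1.04778 & 1.01881 & 0.98980 & 0.96080 & 0.93190\\
$L_2$ & 0.95310 & 0.98178 & 1.01016 & 1.03818 & 1.06579\\
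$h-d/k$ & $-0.0023$ & 0.0009 & 0.0010 & $-0.0005$ & $-0.0021$\\
$-Wq_1(0,t)$ & 0.596 & 0.404 & 0.223 & 0.054 & $-0.105$\\
$-Wq_2(0,t)$ & 0.351 & 0.274 & 0.192 & 0.105 & 0.013\\ \hline
\end{tabular}
\end{center}
\end{table}

The table gives $\kappa=0.68$, close to the published 0.69. It also gives $k=\av{hd}/\av{h^2}=0.0949$, $\kappa'=0.0012$ and $\ell_j<0.033$. The smallness of $\kappa'$ shows that the two points on the slope weight the source almost exactly as $\Delta_{10}$ does. The maxima $M$ and $Q$ occur at $t=0$, $a=\eta_m$, where (\ref{e:f}) gives $WM=0.640$ and $WQ=0.272$.

Thermal smoothing multiplies $f$ by $1+(\sigma_D/W)^2\partial_y^2f/(2f)$ to leading order. This changes $d/k$ by about 0.001 at the ends of the source and by less inside. The ends of the slope remain more than $4\sigma_D$ away and add less than $0.001\ {\rm eV}^{-1}$ to $q_j$. To cover both effects we round upwards:
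\[
\kappa'\le0.003,\qquad M\le0.27\ {\rm eV}^{-1},\qquad Q\le0.12\ {\rm eV}^{-1}.
\]
For $\sigma\le32$~meV, (\ref{e:dj}) then gives $|\delta_j|\le0.04\,\sigma$. The data thus locate $w_j$, at which $k$ is to be evaluated, to 1.3~meV.

For the statistical error we find $S_1=0.739$, $S_2=0.270$, $Wp(w_1)=1.065$ and $Wp(w_2)=0.946$. Hence
\[
(\alpha_0,\alpha_1,\alpha_2,\alpha_3)=(1.02,\,-2.35,\,2.64,\,-1.32)\ {\rm eV}.
\]
Assuming $b/R=0.01$, the sum in (\ref{e:stat}) is 4.59~eV. The four points receive about 22, 44, 31 and 3\% of the time. The acceptance is 0.184, the unscattered fraction 0.612, and the detector efficiency 0.91 \cite{Mar}. An activity $A$ in the WGTS therefore gives $R=7.8\times10^{-4}A$ on the whole detector.

\section{Results}

For every potential with $|\eta|\le0.1$~eV and $\sigma\le32$~meV, the estimate $D/k$ satisfies
\begin{equation}\label{e:res}
\left|\frac Dk-\Delta_{10}\right|\le0.003\,\sigma+0.64\,\frac{\sigma^2}{\rm eV}<0.8\ {\rm meV}.
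\end{equation}
This is more than 25 times smaller than the 22~meV left by the broadening method. The statistical error of the detector average is
\begin{equation}\label{e:amount}
s_\Delta=\frac{48\ {\rm eV}}{\sqrt{RT}}=\frac{29\ {\rm meV}}{\sqrt{AT/({\rm MBq\,h})}}.
\end{equation}
Table~\ref{t:amount} lists the amounts of krypton needed. The times refer to $R=75\ {\rm s}^{-1}$, which corresponds to the N$_2$ rate of about $30\ {\rm s}^{-1}$ already achieved at this column density \cite{Mar}.

\begin{table}[h]
\caption{Exposure needed for a given statistical error of $\Delta_{10}$.}\label{t:amount}
\begin{center}
\begin{tabular}{|c|ccc|}\hline
$s_\Delta$ [meV] & $RT$ & $AT$ [MBq\,h] & $T$ [days]\\ \hline
22 & $4.8\times10^6$ & 1.7 & 0.7\\
7 & $4.8\times10^7$ & 17 & 7\\
4 & $1.5\times10^8$ & 52 & 23\\
2 & $5.8\times10^8$ & 210 & 90\\ \hline
\end{tabular}
\end{center}
\end{table}

A run of 25 days, as long as the main run of \cite{KAT}, gives $s_\Delta=3.8$~meV. If the calibration run has only the same number of counts, this becomes about 5.3~meV. Both are below the 7~meV anticipated for the scattered line, although our figures are statistical only. The exposures are far larger than that of \cite{Rys}, because a shift of the whole line is no longer counted as a signal.

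The test needs a stable spectrometer. The mean values of $y$ at $u_1$ and $u_2$ differ by 0.47, so an error $\delta W$ imitates $\Delta_{10}=0.47\,\delta W/k=4.9\,\delta W$. Each meV of accuracy requires the change of $B_A$ between the calibration and the measurement to be known to about 25~nT. The column density is less critical. From $\partial S_1/\partial\tau=0.0167$ and $\partial S_2/\partial\tau=0.0157$, an error of 1\% in $\tau$ changes the result by 0.2~meV.

Our numbers omit elastic scattering, synchrotron losses, gas flow, the non-uniformity of $B_s$, the angular dependence of the detector efficiency, and the difference between the krypton and tritium profiles. These must be included in the model before it is applied to data, and we have not evaluated them. The derivation of (\ref{e:bias}) does not depend on the form of $G(w|t)$, so it carries over to such a model.

Finally, (\ref{e:res}) refers to krypton electrons. The cross section for tritium electrons is larger by the factor $r=1.57$, and any krypton measurement of $\Delta_{10}$ must be transferred to them \cite{Mac}. For equal profiles, the same quadrature and the Schwarz inequality give $|\Delta_{10}^{\rm T}-1.04\,\Delta_{10}|\le0.12\,\sigma_0\approx4$~meV. For tritium, the four-point test thus lowers the part of the uncertainty that no exposure can remove from 22 to about 5~meV.

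The angular method can in principle remove the transfer error too. A tritium electron at cosine $c$ is attenuated exactly like a krypton electron at cosine $c/r$. For equal profiles, (\ref{e:sum}) therefore gives $\Delta_{10}^{\rm T}$ exactly from unscattered krypton electrons with $c_0/r\le c\le1/r$. This requires an acceptance angle of $66^\circ$, and we have not derived the exposure for that setting.

\begin{thebibliography}{99}
\bibitem{Rys} M.~Ry\v sav\'y, Report NPI ASCR \v Re\v z TECH--04/2005, arXiv:hep-ph/0506012.
\bibitem{Bel} A.~I.~Belesev et al., Phys. At. Nucl. {\bf 71} (2008) 427.
\bibitem{KAT} H.~Acharya et al. (KATRIN), Eur. Phys. J. C {\bf 85} (2025), arXiv:2503.13221.
\bibitem{Mac} M.~Machatschek, arXiv:2506.13829; see also his PhD thesis, KIT (2021).
\bibitem{Kle} M.~Kleesiek et al., Eur. Phys. J. C {\bf 79} (2019) 204.
\bibitem{Gou} C.~Gouri\'eroux, J.-P.~Laurent, O.~Scaillet, J. Empir. Finance {\bf 7} (2000) 225.
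\bibitem{SAP} M.~Aker et al. (KATRIN), Eur. Phys. J. C {\bf 84} (2024) 1258.
\bibitem{Ana} M.~Aker et al. (KATRIN), Phys. Rev. D {\bf 104} (2021) 012005.
\bibitem{Ven} D.~V\'enos et al., JINST {\bf 13} (2018) T02012.
\bibitem{Mar} A.~Marsteller et al., JINST {\bf 17} (2022) P12010.
\end{thebibliography}

\end{document}
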